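\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Y}{\mathscr{Y}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{\bfseries Fluctuations of the Boundary-Driven Zero-Range Process with General Waiting Times}
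\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider particles on $\{1,\ldots,N-1\}$ which leave each site one at a time, after independent waiting times of a given law, and jump to a random neighbour. Two reservoirs of different intensities drive the system. For general waiting times this is a generalised Jackson network: it is not reversible, and no formula for its steady state is known. We prove that the stationary density fluctuations converge to a generalised Ornstein-Uhlenbeck process, for a class of laws that contains all phase-type distributions. The law need not be close to exponential. In particular, the steady state obeys the Einstein relation and has no long-range correlations on the scale of the central limit theorem. The proof is based on comparison principles and uses no reference measure.
\end{abstract}

\setcounter{tocdepth}{1}
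\tableofcontents

\section{Introduction}

Fluctuating hydrodynamics predicts that the density of a diffusive particle system fluctuates, on large scales, according to a linear stochastic PDE determined by the diffusivity and the mobility \cite{spo91,mft}. The prediction rests on a conservation law and on local mixing, and it does not require a formula for the stationary state. The classical proofs do require one. The Boltzmann-Gibbs principle of Brox and Rost \cite{br84,kl99} is a statement in $L^2$ of an explicit invariant measure. Its non-equilibrium versions \cite{cy92,jm18,ls26} control the law of the process relative to an explicit local equilibrium. For the boundary-driven exclusion process one can instead use closed equations for the correlations \cite{spo83,lmo08}.

The \textit{zero-range process} is well suited to these methods, because its \textit{non-equilibrium steady state (NESS)} is a product measure \cite{jac57,lms05}. Gon\c{c}alves, Neumann and Ricciuti \cite{gnr26} recently used this fact to derive the Ornstein-Uhlenbeck limit of its stationary fluctuations, for bounded jump rates and reservoirs of any strength. Their work is the starting point of this article. We ask whether their conclusion survives when the product structure is lost.

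The simplest way to lose it is to give the waiting times a non-exponential law. Each site is then a single-server queue, and the system is a \textit{generalised Jackson network}. The stability of these networks is well understood \cite{bf94,md94,dai95}, and so is their heavy-traffic limit with a fixed number of sites \cite{rei84}. Their stationary states on infinite graphs are studied in \cite{rs}, and related zero-range processes with memory appear in \cite{hms09,cmh15}. There is, however, no explicit invariant measure, even for the bulk dynamics. Reversibility and the basic coupling are also unavailable, the latter because an additional particle changes the departure times of the others.

Our main result, Theorem~\ref{thm:main}, shows that the prediction holds all the same. There is an increasing function $\Phi$, depending only on the law of the waiting times, such that the fluctuations around the stationary profile $\bar\rho$ converge to the stationary solution of
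\begin{equation}\label{eq:ou}
 \partial_t\Y_t=\tfrac12\partial_u^2\big(\Phi'(\bar\rho)\Y_t\big)+\partial_u\big(\sqrt{\Phi(\bar\rho)}\,\dot{\mathscr W}_t\big)
\end{equation}
with Dirichlet boundary conditions. At a fixed time the limit is a white noise of intensity $\Phi(\bar\rho)/\Phi'(\bar\rho)$. This is an Einstein relation without detailed balance, of the kind discussed for mass transport models in \cite{dkp17}. To our knowledge, the theorem is new for every non-exponential law that it covers.

\vspace{1em}
\textbf{Structure of the Proof.} We work with the \textit{potential} of a configuration, which is its second antiderivative. The network is monotone when each site carries a stack of waiting times and directions, a fact from queueing theory \cite{bf94}. By shifting the stacks, as Rolla, Sidoravicius and Zindy \cite{rsz19} do for activated random walks, we show that the dynamics almost preserves the pointwise order of potentials. We then bound the effect of one additional particle from above by a free random walk, and from below by a walk that moves only when it is alone. These two bounds play the role of uniform ellipticity. They allow us to prove tightness in the uniform norm by the doubling of variables of Ishii and Lions \cite{il90}.

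Every limit point is a monotone stochastic flow, and the main task is to show that this flow is linear. We first prove that it preserves the concavity of differences, in analogy with the propagation of convexity by continuous martingale diffusions \cite{hob98}. The difference of two solutions then looks locally like a parabola. On small scales, adding a parabola is a negligible Cameron-Martin shift of the most recent noise. We make this precise with the short-time freezing argument of Fournier and Printems \cite{fp10}. The response to parabolas is therefore additive, and this replaces the Boltzmann-Gibbs principle. Finally, translating the stationary process by a multiple of $\sqrt N$ sites identifies the diffusivity.

\vspace{1em}
\textbf{Future Work.} We treat one dimension, one server per site and reservoirs of Dirichlet type. Other jump rates, and the slow and fast reservoirs of \cite{gnr26}, are not covered. Our assumption on the waiting times excludes deterministic and heavy-tailed laws. When the two reservoirs are equal, we show that all limit points are Ornstein-Uhlenbeck processes but do not identify their coefficient. We also do not know whether $\Phi'$ is continuous.

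\vspace{1em}
\textbf{Outline.} Section~\ref{sec:framework} describes the model and states the results. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, using five comparison lemmas and some estimates on the steady state. Section~\ref{sec:static} derives those estimates from the comparison lemmas, which are proved in Appendix~\ref{sec:app}.

\section{Framework and Results}\label{sec:framework}

\subsection{The Model}

Let $F$ be a probability measure on $(0,\infty)$, and write $\bar F(t):=F((t,\infty))$.

\vspace{.6em}
\textbf{Assumptions on the Waiting Times.} We assume that $F$ has mean one and no atoms, and that for every $\delta>0$ there is $p(\delta)>0$ with
\begin{equation}\label{eq:A}
 \bar F(t+\delta)\le(1-p(\delta))\,\bar F(t)\qquad\text{for all }t\ge0 .
\end{equation}
This holds for all gamma and phase-type laws, for Weibull laws of shape at least one, and for the uniform law on $[0,2]$. It implies that the remaining waiting time has an exponential tail, uniformly in the time already elapsed.

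\vspace{.6em}
Let $\eta(x)$ be the number of particles at $x\in I_N:=\{1,\ldots,N-1\}$. A non-empty site serves its particles one after the other, and the durations of the services are independent with law $F$. A particle that has been served jumps to $x-1$ or $x+1$ with probability $\frac12$ each, and it is removed if it reaches $0$ or $N$. The sites $0$ and $N$ emit particles at the times of Poisson processes of rates $\alpha,\beta\in(0,1)$. An emitted particle also makes a fair jump, and it is discarded if it jumps outwards.

A \textit{state} $\zeta$ consists of $\eta$ and of the ages of the services in progress, the age at an empty site being $0$. The process $\{\zeta_t,t\ge0\}$ is Markov. We write $\emptyset$ for the empty state, and $\zeta+\xi$ for the state obtained by adding $\xi(x)$ particles at each site $x$ without changing the ages.

\subsection{The Invariant Measure}

Set $\varphi(u):=\alpha+(\beta-\alpha)u$ and $\varphi_N(x):=\varphi(x/N)$. The function $\varphi_N$ solves the traffic equations, so the load of site $x$ is $\varphi_N(x)<1$. An open single-class network with Poisson input and all loads below one is positive Harris recurrent \cite{md94,bf94,dai95}. In our setting this reads as follows.

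\begin{lemma}\label{lem:rec}
The state $\emptyset$ is reached almost surely from every state and has a finite mean return time. Hence there is a unique invariant measure $\nu_N$, and $T^{-1}\int_0^T\E_\emptyset[f(\zeta_t)]\dd t\to E_{\nu_N}[f]$ for every measurable $f\ge0$.
\end{lemma}

\subsection{Hydrostatic Limit}

Our space of test functions is the Sobolev space $\cH:=H^2(0,1)\cap H^1_0(0,1)$. The next result defines the equation of state.

\begin{proposition}\label{prop:static}
There is a non-decreasing, locally Lipschitz function $R:(0,1)\to(0,\infty)$, depending only on $F$, with the following property. For all $\alpha,\beta\in(0,1)$ and $H\in\cH$, setting $\bar\rho:=R\circ\varphi$,
\[
 \lim_{N\to\infty}E_{\nu_N}\bigg|\frac1N\sum_{x\in I_N}H\Big(\frac xN\Big)\eta(x)-\int_0^1H\bar\rho\dd u\bigg|=0 .
\]
\end{proposition}

\subsection{Convergence of Stationary Fluctuations}

The \textit{density fluctuation field} is
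\[
 \Y^N_t(H):=\frac1{\sqrt N}\sum_{x\in I_N}H\Big(\frac xN\Big)\big(\eta_{tN^2}(x)-E_{\nu_N}[\eta(x)]\big).
\]

\begin{theorem}\label{thm:main}
Under the assumptions above, $R'\ge1$ almost everywhere, so that $\Phi:=R^{-1}$ is locally bi-Lipschitz. Let $\alpha\neq\beta$ and start the process from $\nu_N$. Then, for every $T>0$, the field $\Y^N$ converges in law in $D([0,T],\cH')$ to the continuous, centred, stationary Gaussian process with covariance
\[
 \E[\Y_t(H_1)\Y_0(H_2)]=\int_0^1\frac{\Phi(\bar\rho)}{\Phi'(\bar\rho)}\,(T_tH_1)\,H_2\dd u,\qquad t\ge0,\quad H_1,H_2\in\cH .
\]
Here $T_t$ is the semigroup generated by $\frac12\Phi'(\bar\rho)\partial_u^2$ with domain $\cH$. This process is the stationary solution of \eqref{eq:ou}.
\end{theorem}

\begin{corollary}[Einstein Relation]
For $\alpha\ne\beta$, the density fluctuations under $\nu_N$ converge to a white noise of intensity $\chi=\varphi\,R'(\varphi)$.
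\end{corollary}

\begin{remark}
For exponential $F$ one has $R(\varphi)=\varphi/(1-\varphi)$. Up to a change of the time unit, we then recover the case $g=\one_{[1,\infty)}$, $\theta=0$, $\lambda=\delta=1$ of \cite{gnr26}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

All reservoir rates lie in a fixed compact subset of $(0,1)$. The constants $c,C$, and those implicit in $\lesssim$, do not depend on $N$. They may depend on that subset, on $F$ and on fixed parameters such as $\eps$ and $p$. We write $\|\cdot\|$ for the supremum norm, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\osc_rw:=\max_{|x-y|\le r}|w(x)-w(y)|$.

An event holds \textit{with overwhelming probability (w.o.p.)} if its complement has probability $O(N^{-p})$ for every $p$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^\eps Y$ w.o.p.\ for every $\eps>0$. The variables to which we apply this notation have moments of all orders bounded by powers of $N$, so exceptional events can be ignored in expectations.

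\subsection{The Potential and the Odometer}\label{sec:tools}

We need networks on any integer interval $J=[x_-,x_+]$ of length $L\in[2,N]$. Attach to each $x\in J$ a stack of independent fair signs $\mathsf e(x,n)$, $n\ge1$. Attach to each interior site a stack of independent service times $\mathsf s(x,n)$. These have law $F$, except that $\mathsf s(x,1)$ has the law of the remaining time given the initial age. The $n$-th departure from $x$ uses the $n$-th entries. The endpoints emit according to an \textit{inflow}, which is a pair of counting functions, either Poisson or deterministic.

The \textit{odometer} $m_t(x)$ is the number of departures from $x\in J$ during $[0,t]$. At interior sites the departure times satisfy $\mathsf d(x,0)=0$ and
\begin{equation}\label{eq:rec}
 \mathsf d(x,n)=\max\{\mathsf d(x,n-1),\mathsf a(x,n)\}+\mathsf s(x,n),
\end{equation}
where $\mathsf a(x,n)$ is the first time at which $\eta_0(x)$ plus the number of arrivals at $x$ reaches $n$.

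Departures from a site are dominated by a renewal process. Their number in a window of length $t$ therefore has $L^p$ norm $\lesssim1+t$, and it is at most $2t$ w.o.p.\ if $t\ge N$. Let $\vartheta_t(x)$ be the mean remaining service time at the current age of $x$. It is bounded by \eqref{eq:A}, and since $F$ has mean one,
\begin{equation}\label{eq:renewal}
 m_t(x)-\int_0^t\one\{\eta_s(x)>0\}\dd s-\vartheta_t(x)\quad\text{is a martingale.}
\end{equation}

Let $\Delta f(x):=\frac12(f(x+1)+f(x-1))-f(x)$. Let $G$ be the Green function of $-\Delta$ on $J$, extended by zero outside the interior of $J$, and put $q_J(x):=(x-x_-)(x_+-x)=G1(x)$. The \textit{potential} of a state is the concave function $V:=G\eta$. For a function $f$ on a larger interval, $f^J$ denotes $f$ minus its chord over $J$. Thus $V^J$ is the potential of the restriction of the state to $J$. Adding up the effects of the jumps gives
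\begin{equation}\label{eq:identity}
 V_t=V_0-m_t+\ell[m_t]+M[m_t],
\end{equation}
where $\ell[n]$ is the affine interpolation of $n(x_-)$ and $n(x_+)$, and
\[
 M[n](x):=\sum_{y\in J}\sum_{i\le n(y)}\mathsf e(y,i)\,\frac{G(x,y+1)-G(x,y-1)}2 .
\]
For the original network we set $U_t(\zeta):=\E_\zeta[V_t]=V+t\varphi_N-\E_\zeta[m_t]$.

Suppose that $n$ and $n'$ are both obtained by reading signs one at a time without anticipation, and that both are at most a power of $N$ w.o.p. Then
\begin{equation}\label{eq:noise}
 \|M[n]-M[n']\|\prec\sqrt{L(1+\|n-n'\|)} .
\end{equation}
Indeed, read first the signs needed for $n$, and then the further ones needed for $n'$. This exhibits $M[n\vee n']-M[n]$ as a martingale with increments bounded by $2$, stopped after at most $(L+1)\|n-n'\|$ steps. Apply Azuma's inequality with a union bound over the number of steps, and then exchange $n$ and $n'$.

The following five lemmas are proved in Appendix~\ref{sec:app}.

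\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\mathsf d$ satisfy \eqref{eq:rec} with $\le$ and let $\mathsf d'$ satisfy it with $\ge$, each family having its own arrival times. If $\mathsf d\le\mathsf d'$ at the endpoints, then $\mathsf d\le\mathsf d'$ everywhere. In particular, for fixed signs, the odometer increases when particles are added, when the inflow is increased, and when service times are decreased.
\end{lemma}

\begin{lemma}[Comparison of Potentials]\label{lem:shift}
Let two states have potentials with $V'\le V+\lambda$, where $\lambda\ge0$ is affine. Suppose that $L+\|\lambda\|+\|V-V'\|\le K\le N^C$. The two networks, with a common inflow, can be coupled so that for $t\le N^C$
\[
 m_t\le m'_t+V-V'+\lambda+O_\prec(\sqrt{LK}).
\]
If also $\|m_t-m_t'\|\prec K$, their noise terms in \eqref{eq:identity} differ by $O_\prec(\sqrt{LK})$.
\end{lemma}

Let $u_t(y,x):=\E_{\zeta+\delta_y}[m_t(x)]-\E_\zeta[m_t(x)]$, with $u_t(x_\pm,x):=0$. A \textit{free walk} is a simple random walk with holding times of law $F$, stopped at $x_\pm$. Let $g_t(y,x)$ be the mean number of its departures from $x$ up to time $t$, when it starts at $y$. Set $\Gamma_t(d):=e^{-cd/\sqrt{1+t}}$ for a small $c>0$.

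\begin{lemma}[Upper Bounds on the Response]\label{lem:upper}
The following statements hold, also conditionally on any of the remaining service times in $\zeta$.
\begin{enumerate}[i)]
\item The networks started from $\zeta+\xi$ and $\zeta$ can be coupled so that the first odometer is at most the second plus the odometers of independent free walks started from the particles of $\xi$. In particular,
\[
 0\le u_t(y,x)\le g_t(y,x)\le\min\{G(x,y),\,C\sqrt{1+t}\;\Gamma_t(|x-y|)\}.
\]
\item If $|y-y'|=1$, then $|u_t(y,x)-u_t(y',x)|\lesssim\Gamma_t(|x-y|)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Concentration]\label{lem:conc}
Fix the initial state. Let the inflow be Poisson, in which case $K:=0$, or deterministic with at most $K$ emissions up to time $t$. For $t\ge1$ and $p\ge2$,
\[
 \|m_t(x)-\E[m_t(x)]\|_p\lesssim t^{1/2}(\sqrt t\wedge L)^{1/2}+\log L+\sqrt K .
\]
For Poisson inflow we also have $\|V_t(x)-\E[V_t(x)]\|_p\lesssim\sqrt{Lt}$.
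\end{lemma}

For the original network, let $\delta:=(1-\alpha\vee\beta)/6$. The \textit{slow walk} $X$ starts at $y$ and has no effect on $\zeta_t$. At time $(j+1)\delta$, if its site has been empty throughout $[j\delta,(j+1)\delta]$, it makes a fair step with probability $p(\delta)$. It is stopped at the time $\sigma$ when it hits $\{0,N\}$. Let $n_t$ be its number of steps up to time $t$.

\begin{lemma}[Lower Bound on the Response]\label{lem:lower}
The response $u_t(y,x)$ is at least the mean number of steps of $X$ out of $x$ up to time $t$. Moreover,
\begin{equation}\label{eq:slow}
 c\,\E[t\wedge\sigma]\le C(1+\E[n_t])+V_0(y)-\E[V_t(X_t)].
\end{equation}
\end{lemma}

We will use the following consequence of Lemmas~\ref{lem:mono} and \ref{lem:upper}. Let the endpoints of $J$ emit in an arbitrary random way, for instance because $J$ lies inside a larger network. Fix the initial state, a deterministic inflow $\bar m$ and an integer $K$. Let $m^\circ,m^+,m^-$ be the odometers built from the same stacks with inflows $\bar m$, $\bar m+K$ and $(\bar m-K)_+$. On the event that the true inflow stays within $K$ of $\bar m$ up to time $t$, we have $m_t^-\le m_t\le m_t^+$. Adding emissions one at a time and using Lemma~\ref{lem:upper}~ii) with $y'=x_\pm$,
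\begin{equation}\label{eq:strip}
 \big|\E[m^\pm_t(x)]-\E[m_t^\circ(x)]\big|\lesssim K\,\Gamma_t(\dist(x,\{x_-,x_+\})).
\end{equation}

Finally, let $\bar V:=E_{\nu_N}[V]$. The next lemma is proved in Section~\ref{sec:static}.

\begin{lemma}\label{lem:static}
For all $\eps>0$ and $p\ge1$:
\begin{enumerate}[i)]
\item under $\nu_N$, the variable $\|V-\bar V\|$ has $L^p$ norm $\lesssim N^{3/2+\eps}$;
\item $\|\bar V-G(R\circ\varphi_N)\|\lesssim N^{1.92}$;
\item there is a function $V^\sharp$, vanishing at $0$ and $N$, such that $\|\bar V-V^\sharp\|\lesssim N^{3/2+\eps}$ and $\|\Delta V^\sharp+R\circ\varphi_N\|\lesssim N^{-0.03}$.
\end{enumerate}
\end{lemma}

By \eqref{eq:identity} and \eqref{eq:renewal}, $\E_{\nu_N}[m_t]=t\varphi_N$ and $\nu_N\{\eta(x)>0\}=\varphi_N(x)$. In particular, $-\Delta\bar V\ge\varphi_N$.

\subsection{A Mesoscopic Estimate}\label{sec:meso}

Let $\cC$ be the space of continuous functions on $[0,1]$ that vanish at the endpoints. Write $\mu_f:=-\frac12f''$, and let $\cG(u,z):=2(u\wedge z)(1-u\vee z)$ be the associated Green function. With linear interpolation, set
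\[
 v^N_t(u):=N^{-3/2}(V_{tN^2}-\bar V)(Nu),\qquad\text{so that}\qquad\Y^N_t(H)=\langle v_t^N,\mu_H\rangle ,
\]
where $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(0,1)$. It suffices to prove that $v^N$ converges in $D([0,T],\cC)$ and to identify the limit.

Fix a countable $\mathbb Q$-vector space $\cD\subset\cC\cap C^{1,1}$ that is dense in $\cC$ and whose concave elements are dense among the concave elements of $\cC$. We require that $\cD$ contain $q(u):=u(1-u)$ and, for each compact interval in $(0,1)$, a function equal to $(\cG\bar\rho)'$ on that interval.

Any concave function on $[0,N]$ vanishing at the endpoints is within $O(N)$ of a potential: it suffices to round the partial sums of its Laplacian. Since $-\Delta\bar V\ge\varphi_N$, for $f\in\cD$ there is thus a state $\zeta^f$ with potential $\bar V+N^{3/2}f(\cdot/N)+O(N)$. We call the process \textit{admissible} if it starts from $\nu_N$ or from some $\zeta^f$. By Lemmas~\ref{lem:shift}, \ref{lem:conc} and \ref{lem:static}, if $\|V_0-\bar V\|\prec N^{3/2}$ then
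\begin{equation}\label{eq:crude}
 \sup_{t\le TN^2}\big(\|V_t-\bar V\|+\|m_t-t\varphi_N\|\big)\prec N^{3/2}.
\end{equation}
Here and below, uniformity in time follows from a union bound over integer times. In one unit of time $m$ changes by $O_\prec(1)$ and $V$ by $O_\prec(N)$.

Let $\kappa:=1/200$. A function $w$ on $[0,N]$ is \textit{flat} if
\[
 |w(x)-w(y)|\lesssim N^{-\kappa}\big(N^{3/2}+N^{3/4}|x-y|\big),
\]
and a state is \textit{regular} if $V-V^\sharp$ is flat. On scales $r\ge N^{3/4}$, the potential of a regular state oscillates around $V^\sharp$ by $o(r^2)$. This is what makes \eqref{eq:slow} useful.

\begin{lemma}\label{lem:regular}
For an admissible process, w.o.p.\ $\zeta_t$ is regular for all $t\le TN^2$.
\end{lemma}

\begin{proof}
Put $w_t:=V_t-V^\sharp$ and
\[
 \Lambda:=N^{3/2+\kappa},\quad l:=N^{3/4+2\kappa},\quad h:=\Lambda/l^2=N^{-0.015},\quad r:=\lfloor N^{0.7}\rfloor,\quad\tau:=hr^2/5 .
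\]
Thus $h\tau$ is of order $N^{1.37}$. By \eqref{eq:crude}, we may assume that $\|w_t\|\le\Lambda/10$ throughout.

\vspace{.6em}
\textbf{Parabolic Barriers.} Let $J:=[x-r,x+r]\cap[0,N]$. Let $P$ be a quadratic polynomial with $\Delta P=-h$, such that $w_0\le P\lesssim\Lambda$ on $J$. Suppose that $P\ge hr^2$ at any endpoint of $J$ that belongs to $\{0,N\}$. We claim that w.o.p.
\begin{equation}\label{eq:barrier}
 w_\tau(x)\le P(x)-ch\tau ,
\end{equation}
and that the same statement holds for $-w$.

We may assume that $x\in I_N$. Let $\tilde P:=P+\frac h2(\cdot-x)^2$ and $\tilde\varphi:=\varphi_N(x)+c_1h$, where $c_1$ is small enough that $R(\tilde\varphi)\le R(\varphi_N(x))+h/4$. By Lemma~\ref{lem:static}~iii), $V^\sharp+\tilde P-R(\tilde\varphi)q_J$ is concave on $J$, so it lies below a line that touches it at $x$. Subtracting the chord of $V_0$ from this line gives an affine function $\lambda\ge hr^2/2$ on $J$ such that
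\[
 V_0^J\le R(\tilde\varphi)q_J+\lambda\quad\text{on }J,\qquad\big(R(\tilde\varphi)q_J+\lambda-V_0^J\big)(x)=P(x)-w_0(x).
\]

Consider the stationary network on $J$ with both rates equal to $\tilde\varphi$. Its potential is $R(\tilde\varphi)q_J+O_\prec(r^{1.92})$, and its odometer at time $\tau$ has mean $\tilde\varphi\tau$. W.o.p.\ this odometer only increases if we make $\lfloor\lambda(x_\pm)\rfloor\ge2\tau$ emissions at time $0$ and none later. The result is a network without inflow, started from a potential $R(\tilde\varphi)q_J+\lambda+O_\prec(r^{1.92})$. On the other hand, the true odometer dominates that of the network without inflow started from $V_0^J$. Applying Lemma~\ref{lem:shift} to these two networks,
\[
 \E[m_\tau(x)]\ge\tilde\varphi\tau-(P(x)-w_0(x))-O(N^{1.35}).
\]
By Lemma~\ref{lem:conc}, $w_\tau(x)=w_0(x)+\varphi_N(x)\tau-\E[m_\tau(x)]+O_\prec(N^{1.2})$, and \eqref{eq:barrier} follows.

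For $-w$, take $\tilde\varphi:=\varphi_N(x)-c_1h$. This gives $V_0^J+\lambda\ge R(\tilde\varphi)q_J$, with gap $P(x)+w_0(x)$ at $x$. The two networks now exchange roles: the true one receives the emissions at time $0$, and the stationary one loses its inflow.

\vspace{.6em}
\textbf{The Boundary.} Let $\omega(d):=\Lambda(2d/l-d^2/l^2)$ for $d\le l$ and $\omega(d):=\Lambda$ for $d>l$. Set
\[
 Q^\partial_t:=\max_x\{|w_t(x)|-\omega(x\wedge(N-x))\}.
\]
Points farther than $l/2$ from the boundary give negative terms. At the other points we apply \eqref{eq:barrier}, with $P$ equal to $Q^\partial_t\vee hr^2$ plus $\omega$ of the distance to the boundary. This gives $Q^\partial_{t+\tau}\le Q_t^\partial\vee hr^2-ch\tau$. After a time $O(\Lambda/h)\ll N^2$ we reach $Q^\partial\le hr^2$, so this bound holds w.o.p.\ under $\nu_N$.

Averaging transfers the bound to $\bar V-V^\sharp$. Since $N^{3/2}f(\cdot/N)$ varies by $O(l\sqrt N)\ll hr^2$ over distances $l$, we get $Q^\partial_0\le2hr^2$ for $\zeta^f$. Thus $Q_t^\partial\le2hr^2$ at all multiples of $\tau$, for every admissible process.

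\vspace{.6em}
\textbf{Doubling of Variables.} Set $Q_t:=\max_{x,y}\{w_t(x)-w_t(y)-\omega(|x-y|)\}$. Pairs with $|x-y|>l/2$ give negative terms. By the previous step, pairs with a point within $r$ of the boundary give terms $\lesssim\omega(r)+hr^2$. At a point at distance $d\ge r$ from the boundary, apply $\Delta w_t\le C$ on a window of radius $d\wedge\sqrt\Lambda$. Together with our bounds on $|w_t|$, this shows that the slope of $w_t$ is $O(\sqrt\Lambda)$ there. Hence pairs with $|x-y|\le2r$ give terms $\lesssim r\sqrt\Lambda$. All these terms are below $N^{1.47}$.

For any other pair $(x,y)$, let
\[
 z:=\min_{|y'-y|\le r}\{w_t(y')+Q_t+\omega(|x-y'|)\},
\]
and let the minimum be attained at $y^*$. Within distance $r$ of $x$ we have $w_t\le w_t(y^*)+Q_t+\omega(|\cdot-y^*|)$, and the right-hand side equals $z$ at $x$. Within distance $r$ of $y$ we have $-w_t\le-z+Q_t+\omega(|x-\cdot|)$. Applying \eqref{eq:barrier} at both points and adding, we obtain
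\[
 Q_{t+\tau}\le\max\{Q_t-ch\tau,\,N^{1.47}\}.
\]
As before, it follows that $Q_t\le2N^{1.47}$ at all multiples of $\tau$, first for the stationary process and then for all admissible ones. Between these times $w$ changes by $O(\tau)$. Since $\omega(d)\le2N^{3/4-\kappa}d$, the proof is complete.
\end{proof}

\subsection{Tightness}

\begin{lemma}\label{lem:step}
Fix $\theta\in(0,1]$. Let $\zeta,\zeta'$ be regular, let $w:=V-V'$, and let $N^{3/4}\le r\le N$ and $t\le r^2$. Let $P$ be a function on $[x-r,x+r]$ with $\Delta P\le-h\le0$ and $w\le P$ on $[x-r,x+r]\cap[0,N]$. Suppose that $|P-w(x)|$ and $\osc_rw$ are at most $K$, where $K\lesssim rN^{3/4-\kappa}$. Then, for $N$ large,
\begin{equation}\label{eq:step}
 (U_t(\zeta)-U_t(\zeta'))(x)\le P(x)+CK\Gamma_t(r/2)+N^{1.4}.
\end{equation}
Suppose in addition that $t\ge\theta N^{3/2}$ and $\sqrt t\le x\le N-\sqrt t$. Then, in every regular state,
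\begin{equation}\label{eq:ell}
 u_t(y,x)\ge c\sqrt t\qquad\text{for }|y-x|\le c\sqrt t,
\end{equation}
and one may subtract $cht$ from the right-hand side of \eqref{eq:step}. The constants $c$ and $C$ do not depend on $\theta$.
\end{lemma}

\begin{proof}
Let $\Psi$ equal $P$ within distance $r/2$ of $x$, and continue it linearly with outward slopes $CK/r$. For $C$ large, $w\le\Psi$ on $[0,N]$. Write $\Psi=\lambda+G\xi_1-G\xi_2$. Here $\lambda\ge0$ is the chord of $\Psi$, $\xi_1=-\Delta P$ within distance $r/2$ of $x$, and $\xi_2\ge0$ is carried by the points at distance $r/2$. Both $\xi_i$ have mass $\lesssim K/r$. We round them to integer configurations, at a cost $O(N)$. Lemma~\ref{lem:shift}, for potentials that differ by at most $N^{7/4}$, gives
\[
 U_t(\zeta+\xi_2)\le U_t(\zeta'+\xi_1)+\lambda+O(N^{1.38}).
\]
Adding a particle at $y$ increases $U_t(x)$ by $G(x,y)-u_t(y,x)$. We use $u_t\le g_t$ for the particles of $\xi_2$ and $u_t\ge0$ for those of $\xi_1$, and we obtain \eqref{eq:step}. All states between $\zeta'$ and $\zeta'+\xi_1$ are regular. Hence \eqref{eq:ell}, once proved, gives the additional term $-cht$.

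Taking $P$ constant, exchanging the two states, and averaging over $\zeta'\sim\nu_N$, we get from \eqref{eq:step} that
\begin{equation}\label{eq:drift}
 \|U_t(\zeta)-V\|\lesssim\int\osc_r(V-V')\,\nu_N(\mathrm d\zeta')+N^{1.4},\qquad t\le r^2 .
\end{equation}

We turn to \eqref{eq:ell}. By \eqref{eq:drift} with $r=\sqrt t\vee N^{3/4}$ and Lemma~\ref{lem:conc}, $\E\|V_t-V_0\|=o(t)$. Since $|\Delta V^\sharp|\le C$, $V_0-V^\sharp$ is flat and $n_t\le t/\delta$, we also have $V_0(y)-\E[V_0(X_t)]\le C\E[n_t]+o(t)$. Therefore \eqref{eq:slow} gives $\E[t\wedge\sigma]\lesssim\E[n_t]+o(t)$. Moreover,
\[
 t\,\PP\{\sigma\le t\}\le4\E[(X_t-y)^2]=4\E[n_t].
\]
It follows that $\E[(X_t-y)^2]\gtrsim t$. As $\E[(X_t-y)^4]\lesssim t^2$, we deduce that $\E|X_t-y|\gtrsim\sqrt t$. The mean number of steps out of $x$ equals $\E|X_t-x|-|y-x|$, so Lemma~\ref{lem:lower} yields \eqref{eq:ell}.
\end{proof}

\begin{proposition}\label{prop:tight}
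For an admissible process, $\{v^N\}_N$ is tight in $D([0,T],\cC)$. Every limit point is H\"older continuous on $[0,T]\times[0,1]$ with exponent $\kappa/4$, and its H\"older norm has moments of all orders.
\end{proposition}

\begin{proof}
We use macroscopic units. Let $w_t$ be the difference between $v^N_t$ and an independent stationary copy, extended to an odd function on the circle $\mathbb R/2\mathbb Z$. Lemma~\ref{lem:step} applies at every lattice point of the circle, after exchanging the two copies if necessary.

Let $\omega(u):=|\sin(\pi u/2)|^\kappa$, so that $\omega''(u)\le-c\dist(u,0)^{\kappa-2}$. For dyadic $r\le1/8$, let $Z_r(t)$ be the maximum of $(w_t(u)-w_t(z))/\omega(u-z)$ over lattice points at distance between $4r$ and $8r$. Put $Z_{1/4}:=0$. Comparing two nearby points with a third shows that
\begin{equation}\label{eq:osc}
 \osc_rw_t\lesssim r^\kappa Z_r(t).
\end{equation}

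We will choose small dyadic numbers $\sqrt\theta$ and $\eps$, and a large $p$, in this order. Let $r_0:=N^{-1/4}$, and let $\mathbf Z<\infty$ be the supremum of $\|Z_r(t)\|_p$ over $t\le T$ and $r\ge\eps r_0$. By Lemma~\ref{lem:regular}, the scales $r<r_0$ contribute $o(1)$.

Let $r\ge r_0$ and $s:=t-\theta r^2$. Suppose first that $s\ge0$, which is no restriction in the stationary case. Let $\tilde w$ be the conditional mean of $w_t$ given the two states at time $s$, and let $A:=\max\{Z_{r/2},Z_r,Z_{2r}\}(s)$. Given a pair $(u,z)$ in the definition of $Z_r$, minimise $w_s(z')+A\omega(u-z')$ over $|z'-z|\le r$. As in the last step of the proof of Lemma~\ref{lem:regular}, we obtain barriers for $w_s$ around $u$ and for $-w_s$ around $z$, whose values at these two points add up to $A\omega(u-z)$. They satisfy the hypotheses of Lemma~\ref{lem:step} with $h=cAr^{\kappa-2}$ and $K=CAr^\kappa$.

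If at least one of $u,z$ is at distance at least $\sqrt\theta\,r$ from $\{0,1\}$, that lemma gives
\[
 \tilde w(u)-\tilde w(z)\le A\omega(u-z)-Ar^\kappa\big(c\theta-Ce^{-c/\sqrt\theta}\big)+2N^{-0.1}.
\]
Otherwise one point is close to $0$ and the other to $1$. For $\theta$ small, \eqref{eq:osc} then gives directly $w_t(u)-w_t(z)\le\frac12\omega(u-z)Z_{\sqrt\theta}(t)$. We fix $\theta$ so small that, in addition, the bracket above is positive.

We apply these bounds only to points of a grid of mesh $\eps r$, and use \eqref{eq:osc} for the other points. For some $c_\theta>0$ and all small $\eps$, w.o.p.
\begin{equation}\label{eq:Zrec}
 Z_r(t)\le(1-c_\theta)\max\{A,Z_{\sqrt\theta}(t)\}+C\eps^\kappa Z_{\eps r}(t)+Cr^{-\kappa}\max_{\text{grid}}|w_t-\tilde w|+1 .
\end{equation}
By Lemma~\ref{lem:conc}, $\|w_t(u)-\tilde w(u)\|_p\lesssim r$. The third term therefore has $L^p$ norm $\lesssim r^{1-\kappa}(\eps r)^{-1/p}$, which is bounded in $r$. Choose $\eps$ and $p$ so that $4^{1/p}(1-c_\theta)+C\eps^\kappa<1$. Taking $L^p$ norms in \eqref{eq:Zrec} gives $\mathbf Z\lesssim1$ in the stationary case.

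For the process started from $\zeta^f$ and $t<\theta r^2$, we condition on time $0$ instead and use constant barriers. Then \eqref{eq:Zrec} holds with its first term replaced by $CZ_r(0)$. This is bounded in $L^p$, by the stationary case and Jensen's inequality. So again $\mathbf Z\lesssim1$.

By Jensen's inequality, $\|\osc_rv^N_t\|_p\lesssim r^\kappa$ for $r\ge r_0$ and all large $p$. By \eqref{eq:drift} and Lemma~\ref{lem:conc}, $\|v^N_t(u)-v^N_s(u)\|_p\lesssim|t-s|^{\kappa/2}$ for $|t-s|\ge r_0^2$. The same two results and Lemma~\ref{lem:regular} show that w.o.p.\ $v^N$ oscillates by $O(N^{-\kappa})$ on every box of width $r_0$ and duration $r_0^2$. We conclude by Kolmogorov's criterion, applied to the interpolation of $v^N$ along a grid of such boxes.
\end{proof}

\subsection{The Limiting Flow}

By \eqref{eq:identity}, $v^N_t=v^N_0+B^N_t-O^N_t$, where
\[
 O^N_t:=N^{-3/2}(m_{tN^2}-tN^2\varphi_N)(N\cdot)
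\]
and $B^N$ is a martingale with jumps $O(N^{-3/2})$. By \eqref{eq:crude} and the martingale central limit theorem, $B^N$ converges to
\[
 B_t(u):=\int_0^t\!\!\int_0^1\partial_z\cG(u,z)\sqrt{\varphi(z)}\,\mathscr W(\mathrm dz,\mathrm ds),
\]
where $\mathscr W$ is a space-time white noise. Tightness of $B^N$ in $D([0,T],\cC)$ follows from Burkholder's inequality and Kolmogorov's criterion.

We fix a subsequence along which $(v^N,B^N)$ converges for every admissible process and every $T$. In each limit, $B$ has independent increments with respect to the filtration $\cF_t$ generated by $(v,B)$. Let $P_t$ denote the semigroup of $\frac12\partial_u^2$ with Dirichlet boundary conditions.

\begin{proposition}\label{prop:flow}
There are random maps $S_t:\cC\to\cC$, measurable with respect to $(B_s)_{s\le t}$, such that for all $f,g\in\cC$ and all concave $\psi\in\cC$:
\begin{enumerate}[i)]
\item $S_t(g)\le S_t(f)+\max(g-f)$;
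\item $P_t\psi\le S_t(f+\psi)-S_t(f)\le\psi$;
\item if $\sqrt t\le u\le1-\sqrt t$, then
\[
 \E[\psi-S_t(f+\psi)+S_t(f)](u)\ge c\sqrt t\,\mu_\psi\big((u-c\sqrt t,u+c\sqrt t)\big).
\]
\end{enumerate}
Let $S_t^{(s)}$ be the same map built from $B_{s+\cdot}-B_s$. Then $S_{s+t}=S^{(s)}_t\circ S_s$, and the limit of every admissible process satisfies $v_t=S_t(v_0)$.
\end{proposition}

\begin{proof}
For $f\in\cD$, let $S_t(f):=\E[v_t\,|\,B]$, where $v$ is the limit of the process started from $\zeta^f$. This is continuous in $(t,u)$. Below, $\Xi\ge0$ denotes a bounded continuous function of finitely many values of $B$.

Consider two sequences of initial states for which $v_0^N$ and $\tilde v_0^N$ are bounded. In the coupling of Lemma~\ref{lem:shift}, the two noises differ by $o(1)$, and
\[
 \tilde v^N_t\le v^N_t+\max(\tilde v_0^N-v_0^N)+o(1).
\]
Multiplying by $\Xi(B^N)$ and taking expectations gives i) on $\cD$. Thus $S_t$ extends to a contraction of $\cC$. Comparing in both directions with elements of $\cD$, we also obtain, for any states with $v_0^N\to f\in\cC$,
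\begin{equation}\label{eq:cont}
 \E[v^N_t(u)\,\Xi(B^N)]\to\E[S_t(f)(u)\,\Xi(B)].
\end{equation}
Uniform integrability is provided by Lemmas~\ref{lem:shift} and \ref{lem:conc}.

For $f,\psi\in\cD$, add to $\zeta^f$ a configuration $\xi$ with $G\xi=N^{3/2}\psi(\cdot/N)+O(N)$. It has $O(\sqrt N)$ particles. By the law of large numbers and Donsker's theorem, the rescaled total odometer of the corresponding free walks converges to $\psi-P_t\psi$. In the couplings of Lemmas~\ref{lem:mono} and \ref{lem:upper}~i) the noises again differ by $o(1)$. This follows from \eqref{eq:noise}, and from the fact that the added particles make $O_\prec(N^{5/2})$ jumps. By \eqref{eq:cont}, these two couplings give ii), and \eqref{eq:ell} gives iii). Both properties extend by density.

The Markov property and \eqref{eq:cont} give, for every admissible limit,
\begin{equation}\label{eq:markov}
 \E[v_{s+t}\,|\,\cF_s\vee\sigma(B)]=S_t^{(s)}(v_s).
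\end{equation}
It remains to remove the conditional expectation. Let
\[
 \Theta_{s,b}:=v_{s+b}-\E[v_{s+b}\,|\,\cF_s]-(B_{s+b}-B_s).
\]
By \eqref{eq:cont} with $\Xi=1$, this is minus the limit of the conditionally centred increment of $O^N$. Lemma~\ref{lem:conc} therefore gives $\|\Theta_{s,b}(u)\|_p\lesssim b^{3/4}$. The H\"older norm of $\Theta_{s,b}$ has bounded moments by Proposition~\ref{prop:tight}. Using a grid of mesh $b^{4/\kappa}$ and a large $p$, we obtain
\begin{equation}\label{eq:theta}
 \E\big[\|\Theta_{s,b}\|^2\big]\lesssim b^{1.4}.
\end{equation}

Let $b=t/n$, and decompose $v_t(u)-S_t(v_0)(u)$ into martingale differences along the filtration $\cF_{jb}\vee\sigma(B)$. The function $v_{(j+1)b}-\Theta_{jb,b}$ is measurable for the $j$-th of these $\sigma$-fields. By \eqref{eq:markov}, i) and \eqref{eq:theta}, each difference has variance $\lesssim b^{1.4}$. The total variance is $\lesssim b^{0.4}$, so $v_t=S_t(v_0)$. Now \eqref{eq:markov} gives the flow property on $\cD$, and hence on $\cC$.
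\end{proof}

\subsection{Linearity of the Flow}

The next result takes the place of the Boltzmann-Gibbs principle.

\begin{theorem}\label{thm:linear}
There is a deterministic measurable function $D:[0,1]\to[c,1]$ such that $S_t(f)=S_t(0)+T_tf$ for all $f\in\cC$, where $T_t$ is the semigroup of $\frac12D\partial_u^2$ with Dirichlet boundary conditions.
\end{theorem}

We first show that differences of solutions have two derivatives.

\begin{lemma}\label{lem:concave}
Let $f\in\cC$, let $\psi\in\cD$ be concave, and set $w_t:=S_t(f+\psi)-S_t(f)$. Then $w_t$ is concave for all $t$, and $\E\int_0^\infty\|w_t''\|_{L^2}^2\dd t\lesssim\|\psi'\|_{L^2}^2$.
\end{lemma}

\begin{proof}
Let $\hat w_t$ be the concave envelope of $w_t$, and let $d_t:=\max(\hat w_t-w_t)$. By Proposition~\ref{prop:flow}, almost surely for all rational $t$ and $b$,
\begin{equation}\label{eq:env}
 \hat w_{t+b}\le\hat w_t,\qquad w_{t+b}\ge P_b\hat w_t-d_t .
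\end{equation}
Fix $\eps>0$ and a bounded time interval. By uniform continuity there is a random $r>0$ with the following property: if $b\le r$ and $(\hat w_{t+b}-w_{t+b})(u)\ge\eps$, then $\hat w_t>w_t$ on $(u-r,u+r)$. In that case $\hat w_t$ is affine on this interval, so $(\hat w_t-P_b\hat w_t)(u)\lesssim e^{-r^2/2b}$. Hence \eqref{eq:env} gives
\[
 d_{t+b}\le\max\{\eps,\,d_t+Ce^{-r^2/2b}\}.
\]
We iterate from $d_0=0$, and let $b\to0$ and then $\eps\to0$. This shows that $d\equiv0$.

Put $\mu_t:=\mu_{w_t}$. Since $0\le w_t\le\psi$, these measures have bounded mass. We have
\[
 \langle w_t,\mu_t\rangle-\langle w_{t+b},\mu_{t+b}\rangle=\langle w_t-w_{t+b},\mu_t+\mu_{t+b}\rangle\ge\langle w_t-w_{t+b},\mu_t\rangle .
\]
Take expectations, use Proposition~\ref{prop:flow}~iii), integrate in $t$ and divide by $b$. This gives
\[
 \E\int_0^\infty\!\!\int_{\sqrt b}^{1-\sqrt b}\frac{\mu_t((u-c\sqrt b,u+c\sqrt b))}{\sqrt b}\,\mu_t(\mathrm du)\dd t\lesssim\langle\psi,\mu_\psi\rangle .
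\]
Away from the boundary, the inner integral controls the squared $L^2$ norm of the moving average of $\mu_t$ over windows of length $c\sqrt b$. We let $b\to0$ and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $v$ be the stationary limit. By Proposition~\ref{prop:flow}, $\cF_t$ is generated by $v_0$ and $(B_s)_{s\le t}$. For $f\in\cC$ and $h\in\mathbb R$, define the deterministic functions
\[
 A_b(f):=b^{-1}\E[f-S_b(f)],\qquad a_b^h(f):=A_b(f+hq)-A_b(f).
\]
The map $A_b$ is $2/b$-Lipschitz on $\cC$. Let $\bar P_b:=b^{-1}\int_0^bP_s\dd s$. For $g\in\cH$, we split $\mu_g$ into its positive and negative parts and use Proposition~\ref{prop:flow}~ii) to get
\begin{equation}\label{eq:lip}
 |A_b(f+g)-A_b(f)|\le\bar P_b|\mu_g| .
\end{equation}
As $\mu_q=1$, the function $a_b^h(f)$ is $1$-Lipschitz in $h$. By Proposition~\ref{prop:flow}~iii), $c\le a_b^1(f)\le1$ on $[\sqrt b,1-\sqrt b]$.

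\vspace{.6em}
\textbf{Insensitivity to Parabolas.} We claim that for $h,h'\in\mathbb R$, $t>0$, $u\in(0,1)$ and every bounded random variable $\Xi$,
\begin{equation}\label{eq:insens}
 \lim_{b\to0}\E\Big[\Xi\,\big(a_b^h(v_t+h'q)-a_b^h(v_t)\big)(u)\Big]=0 .
\end{equation}
Let $r:=b^{0.49}$ and $\tau:=b^{1.45}$. We make three replacements.
\begin{enumerate}[i)]
\item Since the filtration is continuous, we may replace $\Xi$ by $\E[\Xi\,|\,\cF_{t-\tau}]$.
\item Choose $q_b$ supported in $[u-2r,u+2r]$, with $|q_b''|\lesssim1$ and $\mu_{q_b}=1$ on $[u-r,u+r]$. By \eqref{eq:lip} and $r\gg\sqrt b$, we may replace $h'q$ by $h'q_b$.
\item By \eqref{eq:theta}, replacing $v_t$ by $\E[v_t\,|\,\cF_{t-\tau}]+B_t-B_{t-\tau}$ costs $O(\tau^{0.7}/b)=O(b^{0.015})$.
\end{enumerate}
The Gaussian function $B_t-B_{t-\tau}$ is independent of $\cF_{t-\tau}$. Since $q_b=\frac12\int\partial_z\cG(\cdot,z)q_b'(z)\dd z$, the squared Cameron-Martin norm of $q_b$ is at most
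\[
 \frac1{4\tau}\int_0^1\frac{(q_b')^2}{\varphi}\dd z\lesssim\frac{r^3}\tau=b^{0.02}.
\]
So the shift by $h'q_b$ changes the law of $B_t-B_{t-\tau}$ by $o(1)$ in total variation. As $|a_b^h|\le|h|$, this proves \eqref{eq:insens}.

\vspace{.6em}
\textbf{A Linear Equation for Differences.} We work in $L^2(\PP\otimes\mathrm dt\otimes\mathrm du)$, on bounded time intervals. Along a sequence $b\to0$, the functions $a_b^h(v_t)(u)$ converge weakly for all rational $h$. We have
\[
 a_b^{h+h'}(v_t)=a_b^h(v_t+h'q)+a_b^{h'}(v_t),
\]
so by \eqref{eq:insens} the limits are additive in $h$. They therefore equal $ha$, for a random field $a=a(t,u)$ with values in $[c,1]$. By the Lipschitz bound in $h$ and approximation by simple functions, $a_b^{\mu(t,u)}(v_t)(u)$ converges weakly to $a\mu$ for every square-integrable random field $\mu$.

Let $g\in\cD$ and $w_t:=S_t(v_0+g)-v_t$. Since $g$ is a difference of two concave elements of $\cD$, the process $w$ is a difference of two processes as in Lemma~\ref{lem:concave}. Thus $\mu_t:=\mu_{w_t}$ is square integrable. By \eqref{eq:env}, so is $\partial_tw$. As $\partial_tw$ is adapted,
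\[
 A_b(v_t+w_t)-A_b(v_t)=b^{-1}\E[w_t-w_{t+b}\,|\,\cF_t]\longrightarrow-\partial_tw\quad\text{in }L^2 .
\]
By \eqref{eq:lip}, the left-hand side at $u$ differs from $a_b^{\mu_t(u)}(v_t)(u)$ by at most $\bar P_b|\mu_t-\mu_t(u)|(u)$. This tends to zero in $L^2$. We conclude that
\begin{equation}\label{eq:pde}
 \partial_tw=\tfrac12a\,w'',\qquad w_0=g,
\end{equation}
with a coefficient $a$ that does not depend on $g$.

Solutions of \eqref{eq:pde} that vanish at the boundary and have $\partial_tw,w''\in L^2$ are unique, because $\frac{\mathrm d}{\mathrm dt}\|w_t'\|_{L^2}^2=-\int a(w_t'')^2\dd u\le0$. So $w_t$ is additive in $g\in\cD$. By continuity, $S_t$ is affine on $\cC$. Let $T_t$ denote its linear part.

\vspace{.6em}
\textbf{The Linear Part Is Deterministic.} Let $\psi\in\cD$ be concave and let $w_t=T_t\psi$. By the flow property, $\E[w_t\,|\,\cF_s]=\E[T_{t-s}]w_s$, and $\E[T_{t-s}]$ is a contraction of $\cC$. By \eqref{eq:env},
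\[
 \|w_{s+b}-w_s\|\le\int_0^b\|P_{s'}\mu_{w_s}\|\dd s'\lesssim\min\{b^{1/2},\,b^{3/4}\|\mu_{w_s}\|_{L^2}\}.
\]
Decompose $w_t(u)$ into martingale differences along a time grid of mesh $b$, and average over the offset of the grid. Lemma~\ref{lem:concave} then gives $\operatorname{Var}(w_t(u))\lesssim b^{1/2}$. Hence $T_t$ is deterministic.

We may now take expectations in \eqref{eq:pde}, which replaces $a$ by $D:=\E[a]$. This function does not depend on $t$, because $v$ is stationary.
\end{proof}

\subsection{Characterisation of the Limit Point}

Only the next lemma uses that the reservoirs are different.

\begin{lemma}\label{lem:ident}
If $\alpha\ne\beta$, then $D=1/R'(\varphi)$ almost everywhere.
\end{lemma}

\begin{proof}
Fix a compact interval $I\subset(0,1)$, and a compact interval $I'\subset(0,1)$ containing $I$ in its interior. Let $J:=NI'\cap\mathbb Z$, and let $g\in\cD$ equal $(\cG\bar\rho)'$ on $I'$. Fix $u\in I$, $t\le1$ and a positive integer $K$. Put $x:=\lfloor Nu\rfloor$ and $k:=\lfloor K\sqrt N\rfloor$. Below, $O_P(1)$ denotes a quantity which is tight as $N\to\infty$, uniformly in $K$.

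We compare two processes on $J$. The first is the stationary process translated by $k$ sites, that is, $\zeta_s(\cdot+k)$. The second is the process started from $\zeta^{Kg}$. By Lemma~\ref{lem:static}~ii) and the concavity of $\bar V$,
\[
 \bar V(\cdot+k)-\bar V=N^{3/2}\big(Kg(\cdot/N)+o(1)\big)\qquad\text{uniformly on }J .
\]
By Proposition~\ref{prop:tight}, the two initial potentials on $J$ thus differ by $N^{3/2}O_P(1)$.

The values of $N^{-3/2}(m_{tN^2}(x)-tN^2\varphi_N(x))$ in the two processes are, respectively,
\begin{equation}\label{eq:two}
 K(\beta-\alpha)t+O_P(1)\qquad\text{and}\qquad K(g-T_tg)(u)+O_P(1).
\end{equation}
The first formula follows from stationarity and Proposition~\ref{prop:tight}, and the second from Theorem~\ref{thm:linear}. For the same reasons, with probability at least $9/10$ both inflows of $J$ stay within $CKN^{3/2}$ of $\bar m_s(x_\pm):=\lfloor s\varphi_N(x_\pm)\rfloor$ up to time $tN^2$.

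On this event we apply \eqref{eq:strip} and Lemma~\ref{lem:conc}. Each odometer at $x$ lies within $N^{3/2}(CKe^{-c/\sqrt t}+O_P(1))$ of $\E[m^\circ_{tN^2}(x)]$, computed from its own initial state. By Lemma~\ref{lem:shift}, these two expectations differ by $N^{3/2}O_P(1)$. Comparing with \eqref{eq:two} and letting $K\to\infty$, we find
\[
 |(g-T_tg)(u)-(\beta-\alpha)t|\le Ce^{-c/\sqrt t},\qquad u\in I .
\]
Since $g\in\cH$, the quotient $(g-T_tg)/t$ converges in $L^2$ to $D\mu_g$ as $t\to0$. On $I$ we have $\mu_g=\bar\rho'=(\beta-\alpha)R'(\varphi)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $D\le1$ and $\alpha\neq\beta$ are arbitrary, Lemma~\ref{lem:ident} gives $R'\ge1$ almost everywhere and $D=\Phi'(\bar\rho)$.

The stationary limit $v$ is centred, so Theorem~\ref{thm:linear} forces $\E[S_b(0)]=0$. Hence
\[
 v_{s+b}=T_bv_s+(B_{s+b}-B_s)+\Theta_{s,b}.
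\]
We iterate this identity. The terms containing $\Theta$ are martingale differences, and their sum vanishes as $b\to0$ by \eqref{eq:theta}. The generator of $T_t$ is self-adjoint in $L^2(\mathrm du/D)$, so $\langle T_tf,\mu_H\rangle=\langle f,\mu_{T_tH}\rangle$. Therefore $\Y_t(H):=\langle v_t,\mu_H\rangle$ satisfies
\[
 \Y_t(H)=\Y_0(T_tH)+\int_0^t\!\!\int_0^1(T_{t-s}H)'(z)\sqrt{\varphi(z)}\,\mathscr W(\mathrm dz,\mathrm ds).
\]
Up to the sign of $\mathscr W$, this is the mild form of \eqref{eq:ou}.

As $t\to\infty$, $T_tH\to0$ in $\cH$. Thus $\Y$ is Gaussian, and $\Y_0(H)$ has variance $\int_0^\infty\!\int\varphi(H_s')^2\dd u\dd s$, where $H_s:=T_sH$. Since $\varphi$ is affine and $H_s$ vanishes at the boundary,
\[
 \frac{\mathrm d}{\mathrm ds}\int_0^1\frac\varphi DH_s^2\dd u=\int_0^1\varphi H_sH_s''\dd u=-\int_0^1\varphi(H_s')^2\dd u .
\]
The variance is therefore $\int(\varphi/D)H^2\dd u$. As $\varphi=\Phi(\bar\rho)$, the stated covariance follows. The limit does not depend on the subsequence, so the whole sequence converges.
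\end{proof}

\section{Proof of Proposition~\ref{prop:static}}\label{sec:static}

We construct $R$ and prove Lemma~\ref{lem:static}. Items i) and ii) of that lemma imply Proposition~\ref{prop:static}, because $N^{-1}\sum_xH(x/N)\eta(x)=\langle N^{-2}V(N\cdot),\mu_H\rangle$. This section uses only Lemma~\ref{lem:rec} and the material of Section~\ref{sec:tools} that precedes Lemma~\ref{lem:static}.

\begin{proof}[Proof of Lemma~\ref{lem:static}]
\textbf{The Total Mass.} Let $W:=V+\vartheta$ on $I_N$, with $W(0)=W(N)=0$. By \eqref{eq:renewal} and \eqref{eq:identity}, $W_t(x)$ has drift $\varphi_N(x)-\one\{\eta_t(x)>0\}$. Consider the quadratic form $\mathcal E(W):=-\sum_xW\Delta W\ge0$. Its value on each jump of $W$ is $O(1)$. Since $-\Delta W=\eta+O(1)$, the product rule gives
\[
 0\le\E_\emptyset[\mathcal E(W_t)]\le CN(1+t)-2(1-\alpha\vee\beta)\int_0^t\sum_x\E_\emptyset[\eta_s(x)]\dd s .
\]
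By Lemma~\ref{lem:rec}, $E_{\nu_N}[\sum_x\eta(x)]\lesssim N$. Hence $\bar V(x)\lesssim N\,(x\wedge(N-x))$.

\vspace{.6em}
\textbf{Relaxation.} Since $\E[n_\infty]\le y(N-y)$, Lemmas~\ref{lem:upper} and \ref{lem:lower} give
\begin{equation}\label{eq:exit}
 \begin{gathered}
 0\le U_t(\zeta+\delta_y)-U_t(\zeta)\le\E[G(\cdot,X_t)]\le N\,\PP\{\sigma>t\},\\
 \E[\sigma]\lesssim y(N-y)+V(y).
 \end{gathered}
\end{equation}
Resetting all ages to zero changes $U_t$ by $O(\log N)$; see the first step of the proof of Lemma~\ref{lem:conc}. Removing the particles one at a time, we get
\[
 -C\log N\le U_t(\zeta)-U_t(\emptyset)\le V+C\log N .
\]
In particular, $U_t(\emptyset)\le\bar V+C\log N$.

Let $\|V\|\le K$ with $K\ge N^2$, and let $\eps\le1/10$. Start the process from any of the intermediate states in this removal. By Lemma~\ref{lem:conc}, outside an event of probability $O(K^{-p})$, we have $\|V_s\|\lesssim K$ at all multiples $s\le K^{1+\eps}$ of $\delta$. While this holds, \eqref{eq:exit} shows that the slow walk exits with probability at least $\frac12$ in each period of length $CK$. Hence $\PP\{\sigma>K^{1+\eps}\}\lesssim K^{-p}$ for every $p$. There are at most $NK$ particles to remove, so
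\begin{equation}\label{eq:relax}
 \|U_t(\zeta)-U_t(\emptyset)\|\lesssim\log N\qquad\text{for }t\ge K^{1+\eps}.
\end{equation}

Now let $K\ge N^{2+\eps}$, and run the stationary process for a time $K^{1.2}$. By \eqref{eq:relax} and Lemma~\ref{lem:conc},
\[
 \nu_N\{\|V\|>K\}\le\nu_N\{\|V\|>K^{1.1}\}+CK^{-p}.
\]
Iterating gives $\nu_N\{\|V\|>K\}\lesssim K^{-p}$. We may therefore average \eqref{eq:relax} over $\nu_N$, and replace $U_t(\emptyset)$ by $\bar V$ in it. Together with Lemma~\ref{lem:conc} at time $N^{2+\eps}$, this proves i).

\vspace{.6em}
\textbf{Dependence on the Reservoirs.} Differentiating with respect to the intensity of a Poisson process gives
\[
 \partial_\alpha U_t(\emptyset)=\frac12\int_0^t\E_\emptyset\big[U_{t-s}(\zeta_s+\delta_1)-U_{t-s}(\zeta_s)\big]\dd s .
\]
By \eqref{eq:exit}, the averages of this quantity over $t\in[0,t']$ lie between $0$ and
\[
 CN\sup_s\big(N+U_s(\emptyset)(1)\big)\lesssim N^2 .
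\]
The same holds for $\beta$. By Lemma~\ref{lem:rec}, $\bar V$ is non-decreasing and $CN^2$-Lipschitz in each rate.

\vspace{.6em}
\textbf{Subintervals.} For $J\subset[0,N]$, let $\bar V_J$ be the stationary mean potential of the network on $J$ with Poisson rates $\varphi_N(x_\pm)$. We claim that
\begin{equation}\label{eq:consistent}
 \|\bar V^J-\bar V_J\|\lesssim N^{3/2+\eps}.
\end{equation}
Let $t:=N^{2+\eps}$. Compare the stationary process on $[0,N]$ with the Poisson network on $J$ started from its restriction to $J$. By i) and \eqref{eq:identity}, w.o.p.\ both inflows of $J$ stay within $N^{3/2+\eps}$ of $\lfloor s\varphi_N(x_\pm)\rfloor$ for $s\le t$. By \eqref{eq:strip}, the two mean odometers differ by $O(N^{3/2+\eps})$. The first equals $t\varphi_N$. The second equals $t\varphi_N+\bar V^J-\bar V_J+O(\log N)$, by \eqref{eq:relax} on $J$. This proves \eqref{eq:consistent}.

\vspace{.6em}
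\textbf{The Equation of State.} Let $n^2R_n(z)$ be the stationary mean potential at the centre of a network of length $2n$ with both rates equal to $z$. The functions $R_n$ are non-decreasing and satisfy $R_n(z)\ge z$. On compact sets they are uniformly bounded and uniformly Lipschitz.

Let $N^{0.8}\le n\le N^{0.9}$ and $n\le x\le N-n$. By \eqref{eq:consistent} and the dependence on the reservoirs,
\[
 \bar V(x)-\tfrac12\big(\bar V(x-n)+\bar V(x+n)\big)=n^2\big(R_n(\varphi_N(x))+O(N^{-1/11})\big).
\]
The function $G(R_n\circ\varphi_N)$ satisfies the same relation, and both functions are $O(nN)$ within distance $n$ of the boundary. The maximum principle for steps of length $n$ yields
\begin{equation}\label{eq:Rn}
 \|\bar V-G(R_n\circ\varphi_N)\|\lesssim N^{2-1/11}.
\end{equation}
With equal rates and $N=2k$, this gives $|R_k-R_n|\lesssim k^{-1/11}$. For large $k$ the same $n$ can be used for all $k'\in[k,2k]$, so $|R_k-R_{k'}|\lesssim k^{-1/11}$. Hence $R_k$ converges to a limit $R$ at this rate, and $R$ has the stated properties. Taking $n=\lfloor N^{0.9}\rfloor$ in \eqref{eq:Rn} proves ii).

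For iii), let $E:=\bar V-G(R\circ\varphi_N)$. By \eqref{eq:consistent}, and by ii) applied on $J$, we have $\|E^J\|\lesssim N^{3/2+\eps}$ whenever $J$ has length $O(N^{0.77})$. Interpolate $E$ linearly along a grid of mesh comparable to $N^{0.77}$ that contains $0$ and $N$. Then spread each jump of the slope evenly over a centred window of half the mesh. The resulting function $E^\sharp$ satisfies $\|E-E^\sharp\|\lesssim N^{3/2+\eps}$ and $\|\Delta E^\sharp\|\lesssim N^{-0.04+\eps}$. We set $V^\sharp:=G(R\circ\varphi_N)+E^\sharp$.
\end{proof}

\appendix
\section{Proofs of the Comparison Lemmas}\label{sec:app}

\subsection{Monotonicity and Shifted Stacks}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Only finitely many of the times $\mathsf d'(x,n)$ lie in a bounded interval. If the claim fails, take the smallest $\mathsf d'(x,n)$ with $\mathsf d(x,n)>\mathsf d'(x,n)$. Since $\mathsf s(x,n)>0$, the departures that determine $\mathsf d'(x,n-1)$ and $\mathsf a'(x,n)$ are strictly earlier. They therefore occur no later in $\mathsf d$ than in $\mathsf d'$. Now \eqref{eq:rec} gives $\mathsf d(x,n)\le\mathsf d'(x,n)$, a contradiction.
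\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Start from $\eta$. As long as some interior site $x$ has more than $\eta'(x)$ particles, move one of them according to the next unused sign at $x$. This procedure stops almost surely, and w.o.p.\ it takes polynomially many steps. Let $k(x)$ be the number of signs used at $x$, and let $\eta^k\le\eta'$ be the final configuration. We have $\eta^k(x)=\eta'(x)$ wherever $k(x)>0$.

As in \eqref{eq:identity},
\[
 \Psi:=G(\eta'-\eta^k)=V'-V+k-M[k].
\]
On the support of $\eta'-\eta^k$ we have $k=0$, and hence $\Psi\le\lambda+\|M[k]\|$. Elsewhere $\Psi$ is harmonic, so this bound holds on all of $J$. Thus
\[
 k\le V-V'+\lambda+2\|M[k]\| .
\]
By \eqref{eq:noise}, it follows that $\|k\|\prec K$ and $\|M[k]\|\prec\sqrt{LK}$.

Let the second network use the signs $\mathsf e(x,k(x)+j)$ and the service times $\mathsf s(x,k(x)+j)$, $j\ge1$. As the only exception, at sites occupied in $\zeta'$ the first service time is sampled anew with the correct law. Let $s^*\prec1$ be the largest of these new times. A site that is empty in $\zeta'$ either has $k(x)\ge1$ or is empty in $\zeta$, so its first service time has law $F$. The second network therefore has the right distribution.

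Define $\tilde{\mathsf d}(x,n):=0$ for $n\le k(x)$, and $\tilde{\mathsf d}(x,k(x)+j):=(\mathsf d'(x,j)-s^*)_+$ for $j\ge1$. Since $\eta^k\le\eta'$, the corresponding arrival times satisfy $\tilde{\mathsf a}(x,k(x)+j)\le(\mathsf a'(x,j)-s^*)_+$. The services that were sampled anew end at $\tilde{\mathsf d}=0$. So $\tilde{\mathsf d}$ satisfies \eqref{eq:rec} with $\le$ for the data of the first network. Lemma~\ref{lem:mono} gives
\[
 m_t\le k+m'_{t+s^*}\le k+m_t'+O_\prec(1),
\]
which is the first claim. The noise of the second network is $M[k+m_t']-M[k]$, so the second claim follows from \eqref{eq:noise}.
\end{proof}

\subsection{The Response to One Particle}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
For i), serve the particles in order of arrival, placing the added ones last in their initial queues. Give each added particle its own service times and signs, and let the other particles use the stacks. This is a copy of the network started from $\zeta+\xi$.

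The departure times of the original particles satisfy \eqref{eq:rec} with $\ge$. By Lemma~\ref{lem:mono}, their odometer is at most that of the network started from $\zeta$. Each added particle follows the path of a free walk, with delays. This gives the coupling.

A free walk makes $O(1+t)$ steps up to time $t$, with an exponential tail. So it reaches $x$ with probability $\lesssim\Gamma_t(|x-y|)$, and it then makes on average $O(\sqrt{1+t})$ departures from $x$. This is the bound on $g_t$.

For ii), we use the stacks for all particles, but we tag the particle added at $y$. Each time the tagged particle starts a service, we replace the corresponding service time by $0$. We stop doing so when it reaches $y'$, an endpoint of $J$, or distance $d$ from $y$. By Lemma~\ref{lem:mono}, the modification increases the odometer.

Each entry is assigned to the tagged particle before it is read. The path of that particle is therefore a simple random walk, and the remaining entries form stacks with the original law. In terms of these reduced stacks, the modified odometer is the sum of two parts. One is the odometer of the stopped path. The other is the odometer of the network started from $\zeta$, with one particle added at the time and place where the path stops.

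If that place is $y'$, the second part is at most the odometer started from $\zeta+\delta_{y'}$, by Lemma~\ref{lem:mono}. The path reaches distance $d$ with probability at most $1/d$, and in that case we apply i) at the stopping time. If $|x-y|\le10\sqrt{1+t}$, we take $d=\infty$. The path then makes on average at most $2$ departures from $x$, so $u_t(y,x)\le u_t(y',x)+2$. Otherwise we take $d=\lfloor|x-y|/2\rfloor$, and we get
\[
 u_t(y,x)\le u_t(y',x)+Cd^{-1}\sqrt{1+t}\;\Gamma_t(d).
\]
We conclude by exchanging $y$ and $y'$ and decreasing the constant in $\Gamma_t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
By the Markov property and $u\ge0$, the first claim follows from
\begin{equation}\label{eq:slot}
 u_t(y,x)\ge\E\big[\one\{X\text{ leaves }x\text{ at time }\delta\}+u_{t-\delta}(X_\delta,x)\big],\qquad t\ge\delta,
\end{equation}
where the response on the right is computed in the state $\zeta_\delta$. The right-hand side is the effect of adding the particle at time $\delta$ at $X_\delta$, counting the step of $X$ as a departure.

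Let $E$ be the event that $y$ is empty throughout $[0,\delta]$ in the network started from $\zeta$. It does not depend on the stacks at $y$. Outside $E$ we have $X_\delta=y$, and adding the particle at time $\delta$ rather than $0$ can only decrease the odometer.

On $E$, the right-hand side of \eqref{eq:slot} corresponds to adding the particle at time $0$ and giving it a first service time $\delta+\tilde{\mathsf s}$. Here $\tilde{\mathsf s}$ equals $0$ with probability $p(\delta)$ and has law $F$ otherwise. By \eqref{eq:A}, $\delta+\tilde{\mathsf s}$ stochastically dominates $F$. So Lemma~\ref{lem:mono} gives \eqref{eq:slot}.

For \eqref{eq:slow}, note that $X$ moves only from empty sites, where $\Delta V=0$. Its steps therefore do not change the mean of $V_s(X_s)$. Let $\mathcal N$ be the number of services completed at the current site of $X$ up to time $t\wedge\sigma$. By \eqref{eq:identity},
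\[
 V_0(y)-\E[V_t(X_t)]=\E[\mathcal N]-\E\int_0^{t\wedge\sigma}\varphi_N(X_s)\dd s .
\]
Let $\mathcal I$ be the time that $X$ spends at empty sites up to $t\wedge\sigma$. Applying \eqref{eq:renewal} between consecutive steps,
\[
 \E[\mathcal N]\ge\E[t\wedge\sigma]-\E[\mathcal I]-C(1+\E[n_t]).
\]

An interval $[j\delta,(j+1)\delta]$ that contributes to $\mathcal I$ is of one of two types. In the first type the site of $X$ is empty throughout, and the mean number of such intervals is at most $1+\E[n_t]/p(\delta)$. In the second type there is a departure from that site or from one of its neighbours. By \eqref{eq:renewal}, the mean number of these intervals is at most $3\E[t\wedge\sigma]+C(1+\E[n_t])$. This proves \eqref{eq:slow} with $c=1-\alpha\vee\beta-3\delta>0$.
\end{proof}

\subsection{Concentration of the Odometer}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
We first reveal the remaining times of the services in progress at time $0$. Suppose that two choices of these times are both bounded by $s$. By Lemma~\ref{lem:mono}, the corresponding departure times differ by at most $s$, so the conditional means of $m_t(x)$ differ by $O(1+s)$. By \eqref{eq:A}, the largest remaining time has $L^p$ norm $O(\log L)$, which bounds the contribution of this step.

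We then reveal, in chronological order, each sign when it is used and each service time when the service starts. A Poisson inflow is revealed one gap at a time. We bound the increments of the resulting Doob martingale of $m_t(x)$.
\begin{enumerate}[i)]
\item A sign at $y$ gives an increment $O(\Gamma_t(|x-y|))$, by Lemma~\ref{lem:upper}~ii).
\item For a service at $y$, let $f(s)$ be the conditional mean of $m_t(x)$ if the service lasts $s$. By Lemma~\ref{lem:mono}, $0\le f(0)-f(s)\lesssim1+s$. Moreover,
\[
 f(0)-\int f\dd F=\one\{x=y\}+\Delta u(\cdot,x)(y)\lesssim\Gamma_t(|x-y|),
\]
where $u$ is the response over the remaining time, in the state without the particle being served. By the Cauchy-Schwarz inequality, every conditional moment of the increment is $\lesssim\Gamma_t(|x-y|)^{1/2}$.
\item A gap of length $s$ in a Poisson inflow gives an increment $O(1+s)$, again by Lemma~\ref{lem:mono}.
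\end{enumerate}
The number of variables revealed at a site has $L^p$ norm $O(t)$, or is $O(K)$ at an endpoint with deterministic inflow. Also, $\sum_y\Gamma_t(|x-y|)^{1/2}\lesssim\sqrt t\wedge L$. We now use the Burkholder-Rosenthal inequality \cite{bur73}: for martingale differences $d_i$ with conditional variances $\sigma_i^2$,
\[
 \Big\|\sum_id_i\Big\|_p\lesssim\Big\|\sum_i\sigma_i^2\Big\|_{p/2}^{1/2}+\Big(\sum_i\E|d_i|^p\Big)^{1/p}.
\]
This gives the first bound. The second follows from \eqref{eq:identity}, since $M[m_t](x)$ is a martingale with $O(Lt)$ bounded increments.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{bf94} F.~Baccelli and S.~Foss. Ergodicity of Jackson-type queueing networks. \textit{Queueing Systems} 17 (1994).
\bibitem{mft} L.~Bertini, A.~De~Sole, D.~Gabrielli, G.~Jona-Lasinio and C.~Landim. Macroscopic fluctuation theory. \textit{Rev. Mod. Phys.} 87 (2015).
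\bibitem{br84} T.~Brox and H.~Rost. Equilibrium fluctuations of stochastic particle systems: the role of conserved quantities. \textit{Ann. Probab.} 12 (1984).
\bibitem{bur73} D.~L.~Burkholder. Distribution function inequalities for martingales. \textit{Ann. Probab.} 1 (1973).
\bibitem{cmh15} M.~Cavallaro, R.~J.~Mondrag\'on and R.~J.~Harris. Temporally correlated zero-range process with open boundaries: steady state and fluctuations. arXiv:1504.06309.
\bibitem{cy92} C.-C.~Chang and H.-T.~Yau. Fluctuations of one dimensional Ginzburg-Landau models in nonequilibrium. \textit{Comm. Math. Phys.} 145 (1992).
\bibitem{dai95} J.~G.~Dai. On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models. \textit{Ann. Appl. Probab.} 5 (1995).
\bibitem{dkp17} A.~Das, A.~Kundu and P.~Pradhan. Einstein relation and hydrodynamics of nonequilibrium mass transport processes. \textit{Phys. Rev. E} 95 (2017).
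\bibitem{fp10} N.~Fournier and J.~Printems. Absolute continuity for some one-dimensional processes. \textit{Bernoulli} 16 (2010).
\bibitem{gnr26} P.~Gon\c{c}alves, A.~Neumann and M.~C.~Ricciuti. Fluctuations of the boundary-driven symmetric zero-range process from the NESS. arXiv:2601.04997.
\bibitem{hms09} O.~Hirschberg, D.~Mukamel and G.~M.~Sch\"utz. Condensation in temporally correlated zero-range dynamics. \textit{Phys. Rev. Lett.} 103 (2009).
\bibitem{hob98} D.~G.~Hobson. Volatility misspecification, option pricing and superreplication via coupling. \textit{Ann. Appl. Probab.} 8 (1998).
\bibitem{il90} H.~Ishii and P.-L.~Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \textit{J. Differential Equations} 83 (1990).
\bibitem{jac57} J.~R.~Jackson. Networks of waiting lines. \textit{Oper. Res.} 5 (1957).
\bibitem{jm18} M.~Jara and O.~Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.
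\bibitem{kl99} C.~Kipnis and C.~Landim. \textit{Scaling Limits of Interacting Particle Systems}. Springer, 1999.
\bibitem{lmo08} C.~Landim, A.~Milan\'es and S.~Olla. Stationary and nonequilibrium fluctuations in boundary driven exclusion processes. \textit{Markov Process. Related Fields} 14 (2008).
\bibitem{ls26} C.~Landim and S.~Sethuraman. Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$. arXiv:2609.37897.
\bibitem{lms05} E.~Levine, D.~Mukamel and G.~M.~Sch\"utz. Zero-range process with open boundaries. \textit{J. Stat. Phys.} 120 (2005).
\bibitem{md94} S.~P.~Meyn and D.~Down. Stability of generalized Jackson networks. \textit{Ann. Appl. Probab.} 4 (1994).
\bibitem{rei84} M.~I.~Reiman. Open queueing networks in heavy traffic. \textit{Math. Oper. Res.} 9 (1984).
\bibitem{rsz19} L.~T.~Rolla, V.~Sidoravicius and O.~Zindy. Universality and sharpness in activated random walks. \textit{Ann. Henri Poincar\'e} 20 (2019).
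\bibitem{rs} A.~Rybko and S.~Shlosman. Stationary states of the generalized Jackson networks. arXiv:1308.1524.
\bibitem{spo83} H.~Spohn. Long range correlations for stochastic lattice gases in a non-equilibrium steady state. \textit{J. Phys. A} 16 (1983).
\bibitem{spo91} H.~Spohn. \textit{Large Scale Dynamics of Interacting Particles}. Springer, 1991.
\end{thebibliography}

\end{document}
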